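\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spl}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\far}{far}

\title{Superpatterns and Dominance Drawings of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponent of the superpattern problem for every monotone forbidden pattern. For each fixed $k\ge2$, the shortest permutation containing all length-$n$ permutations with no decreasing subsequence of length $k+1$ has length $n^{2-2/k+o(1)}$. The smallest universal point set for dominance drawings of two-dimensional partial orders of width at most $k$ has the same size. In particular, the answer for $4321$-avoiding permutations is $n^{4/3+o(1)}$. The upper bound answers a question of Bannister, Devanny, and Eppstein, with a smaller exponent than they proposed. These classes have only exponentially many members, so the usual counting argument gives only a linear lower bound. Our matching lower bound comes instead from an entropy inequality for arbitrary labelings of random cyclic lifts of graphs.
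\end{abstract}

\section{Introduction}

A \emph{superpattern} for a set of permutations is a single permutation that contains each of them as a pattern, and the \emph{superpattern problem} is to determine how short it can be. For the set of all permutations of length $n$ the answer is quadratic, with published bounds of slightly more than $n^2/e^2$ and about $n^2/2$~\cite{Arr,Mil,EV,CKS}. Bannister, Cheng, Devanny, and Eppstein~\cite{BCDE} posed the problem for permutations with a forbidden pattern, and showed that superpatterns for the $213$-avoiding permutations give universal point sets for straight-line drawings of planar graphs. Gordon~\cite{Gor} recently constructed such superpatterns, and hence such point sets, of size $n^{1+o(1)}$.

In this paper the forbidden pattern is monotone. This case arises in \emph{dominance drawing}, where a partial order is represented by points in the plane, compared coordinatewise. The points of a drawing form a permutation, whose decreasing subsequences are the antichains of the order. Drawings of orders of width at most $k$ therefore correspond to permutations avoiding $(k+1)k\cdots21$. Let $\spl_k(n)$ be the length of the shortest superpattern for these permutations of length $n$. Bannister, Devanny, and Eppstein~\cite{BDE} proved that $\spl_2(n)=O(n^{3/2})$. They asked whether $\spl_k(n)=O(n^{2-1/k})$ for every $k$, and they raised the problem of finding nontrivial lower bounds. For $k\ge3$ we know of no published subquadratic upper bound or superlinear lower bound.

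The analogous problem for graphs is well understood. A graph containing all $n$-vertex graphs of maximum degree $k\ge3$ needs $\Omega(n^{2-2/k})$ edges~\cite{ACKRRS}, and Alon and Capalbo~\cite{AC07,AC08} showed that this many suffice. That lower bound is a counting argument, and it works because there are $n^{\Theta(n)}$ graphs to accommodate. Our class has at most $k^{2n}$ members, fewer than the number of length-$n$ subsequences of a permutation of length $2k^2n$.

\paragraph{New results.}
We show that the exponent for these permutations is nevertheless the same as the exponent for all graphs of maximum degree $k$. For every fixed $k\ge2$ we prove that
\begin{itemize}\itemsep0pt
\item $\spl_k(n)\le n^{2-2/k}\,2^{O(\log^{2/3}n)}$, by an explicit construction (Theorem~\ref{thm:upper});
\item $\spl_k(n)\ge n^{2-2/k-o(1)}$ (Theorem~\ref{thm:lower});
\item the same lower bound holds for the permutations avoiding any one pattern of length greater than $k^2$ (Corollary~\ref{cor:main}); and
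\item the smallest universal point sets for dominance drawings of two-dimensional orders of width at most $k$ have size $n^{2-2/k+o(1)}$ (Theorem~\ref{thm:dom}).
\end{itemize}

The construction combines two earlier ideas. As in~\cite{BDE}, we stretch the axes until increasing subsequences lie on few diagonals. As in the product graphs of Alon and Capalbo, coordinates are split into parts, and each point is cheap to describe in a $2/k$ fraction of the parts.

The lower bound is our main contribution. Its model is the edge--vertex entropy inequality for local random processes on trees, which goes back to Bowen~\cite{Bow}. Cs\'oka, Harangi, and Vir\'ag~\cite{CHV} proved that inequality by revealing random variables one at a time, each of which influences only nearby vertices. An embedding into a superpattern need not be local in any sense. The new step is to show that, on suitable graphs, there is an order of revelation in which an \emph{arbitrary} embedding behaves almost as if it were local.

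\paragraph{Application.}
Orders of bounded width describe the histories of a bounded number of communicating sequential processes, such as the editors of a version-controlled project considered in~\cite{BDE}. Our results determine, up to a subpolynomial factor, how many positions must be reserved in advance to draw every such history of dimension two. The same permutations are also exactly those that can be sorted by $k$ parallel queues~\cite{Tar}.

\section{Preliminaries and notation}

Throughout, $k\ge2$ is fixed, $[n]=\{1,\dots,n\}$, and logarithms are binary.

\paragraph{Permutations and partial orders.}
We identify a permutation $\pi$ with the points $(i,\pi_i)$. Conversely, any finite point set with distinct $x$-coordinates and distinct $y$-coordinates determines a permutation. We say that $\sigma$ \emph{contains} $\pi$ if some subset of its points determines $\pi$, and otherwise that it \emph{avoids} $\pi$. A permutation has \emph{width at most $k$} if it has no decreasing subsequence of length $k+1$. Equivalently, it is a union of $k$ increasing subsequences, which we call \emph{chains}.

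A \emph{dominance drawing} of a partial order places its elements at points of the plane so that $u\le v$ exactly when neither coordinate of $u$ exceeds that of $v$. An order is \emph{two-dimensional} if it has such a drawing, and its \emph{width} is the size of its largest antichain. A point set is \emph{universal} for a family of orders if each of them has a dominance drawing on a subset of it. Appending a new greatest element does not increase width. Thus a superpattern or universal set for size $n$ and width at most $k$ also serves all smaller sizes.

\paragraph{Banded graphs.}
All our graphs are simple and bipartite, and we write an edge as $uv$ with $u$ on the left side. If both sides are linearly ordered, a matching is \emph{increasing} when its left and right endpoints occur in the same order.

For $m\ge3$, the \emph{band} has left vertices $1,\dots,m$, right vertices $4,\dots,m+3k$, and an edge from $a$ to $a+3j$ for every $a\in[m]$ and $j\in[k]$. An ordered bipartite graph is \emph{banded} if it is equipped with a homomorphism to a band, weakly increasing on each side, such that the edges over each band edge form an increasing matching. Banded graphs have maximum degree at most $k$.

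A banded graph is \emph{full} if it has no isolated vertex and has an edge over every band edge. Any banded graph with vertex set $V$ can be made full by adding at most $|V|+km$ edges. We join each isolated vertex to a new vertex, inserted where it keeps the relevant matching increasing, and we add an edge with two new endpoints over each unused band edge.

A full banded graph defines a \emph{banded permutation}, with one point for each edge $uv$. The points are ordered lexicographically by $(u,v)$ in the $x$-direction and by $(v,u)$ in the $y$-direction. The edges with a given value of $j$ form a chain, so banded permutations have width at most $k$.

\paragraph{Lifts.}
Identify $\Z_R$ with $\{0,\dots,R-1\}$. Given a graph $G$ and a \emph{shift} $s_e\in\Z_R$ for every edge, the corresponding \emph{$R$-lift} has vertices $(v,i)$ with $i\in\Z_R$, and edges $(u,i)(v,i+s_e)$ for $e=uv$ and $i\in\Z_R$. A lifted edge \emph{wraps} if $i+s_e\ge R$ as integers. We order the vertices lexicographically. If $G$ is banded, then the lift without its wrapping edges is banded. Every cycle of a lift projects to a closed walk in $G$ that never immediately reverses an edge; we call such walks \emph{nonbacktracking}.

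\paragraph{Entropy.}
We write $H(X\mid Z)$ for conditional Shannon entropy, and $I(X;\xi\mid Z)=H(X\mid Z)-H(X\mid Z,\xi)$ for conditional mutual information. We use the chain rule, the fact that conditioning does not increase entropy, and the fact that $I(X;\xi\mid Z)$ does not increase when $X$ or $\xi$ is replaced by a function of itself. Entropies are taken only of variables with finitely many values.

\section{Superpatterns}

\subsection{Upper bound}

Let $\pi$ have length $n$, and partition it into $k$ possibly empty chains indexed by $\Z_k$. Regard the two axes as disjoint copies $X$ and $Y$ of the real line. For each $j$, choose an increasing homeomorphism $\gamma_j:X\to Y$ whose graph passes through the points of chain $j$. We first smooth the distribution of the coordinates, in the spirit of fractional cascading~\cite{CG}.

\begin{lemma}\label{lem:measure}
There is a measure $\mu$ on $X\cup Y$, of total mass $4n$, that gives mass at least one to each coordinate of each point of $\pi$, and such that every $\gamma_j$ and $\gamma_j^{-1}$ changes the mass of a set by a factor of at most $2k$.
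\end{lemma}

\begin{proof}
Let $\mu_0$ put unit mass on each of the $2n$ coordinates. Extend each $\gamma_j$ to an involution of $X\cup Y$, and set
\[
\mu(A)=\sum_g(2k)^{-|g|}\mu_0(gA),
\]
where $g$ ranges over all finite words in the $k$ involutions, including the empty word. The total mass is $2n\sum_{t\ge0}2^{-t}=4n$. The words ending in $\gamma_j$ contribute $\mu(\gamma_jA)/(2k)$ to $\mu(A)$, so $\mu(\gamma_jA)\le2k\mu(A)$.
\end{proof}

Fix a positive integer $\ell$, and put
\[
K=2\ell(2k)^{2\ell},\qquad \mathcal D=\{0\}\cup\{\pm2^a: a\in\Z,\ 1\le2^a\le4Kn\}.
\]
A \emph{ruler} is a measure $\nu$ on $X\cup Y$ with $\mu/K\le\nu\le K\mu$. It assigns to each position $x$, on either axis, the value $T(x)=\nu((-\infty,x])$ measured along that axis. It \emph{aligns} the point $(x,y)$ if $T(y)-T(x)\in\mathcal D$.

\begin{lemma}\label{lem:rulers}
For each $j$ there are $\ell$ rulers such that every point of chain $j$ is aligned by all of them, and every point of chain $j+1$ is aligned by at least $\ell-1$ of them.
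\end{lemma}

\begin{proof}
Let $\psi=\gamma_j^{-1}\gamma_{j+1}$, an increasing homeomorphism of $X$. We define a ruler $\nu$ for each $r\in\Z_\ell$. On the fixed points of $\psi$, let $\nu=\mu$. Each remaining component of $X$ is tiled by intervals $X_m=\psi^m(X_0)$, $m\in\Z$, where $X_0$ is the interval between some point and its image, open on the left and closed on the right. Group the tiles into runs of $\ell$ consecutive indices, starting at the indices congruent to $r$ modulo $\ell$. For $A\subseteq X_m$ define
\[
\nu(A)=c\sum_{m'\text{ in the run of }m}\mu(\psi^{m'-m}A).
\]
All tiles of a run receive the same mass. We choose $c\in[1,2)$, separately for each run, so that this mass is zero or an integer power of two. On $Y$, let $\nu(A)=\nu(\gamma_j^{-1}A)$. Lemma~\ref{lem:measure} gives $\mu\le\nu\le2\ell(2k)^{2\ell-2}\mu$ on $X$, and at most one more factor of $2k$ is lost on $Y$. So $\nu$ is a ruler.

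By definition $T(\gamma_jx)=T(x)$, so chain $j$ is aligned. A point $(x,y)$ of chain $j+1$ has $T(y)=T(\psi x)$, and is aligned if $\psi x=x$. Otherwise let $x\in X_m$. For all but one value of $r$, the tiles $X_m$ and $X_{m+1}$ are in the same run, and then $\psi$ preserves $\nu$ on $X_m$. The interval between $x$ and $\psi x$ consists of one part of $X_m$ and the image of the other part. Hence $|T(y)-T(x)|=\nu(X_m)$, which is a power of two between $1$ and $4Kn$.
\end{proof}

\begin{theorem}\label{thm:upper}
The length-$n$ permutations of width at most $k$ have a superpattern of length $n^{2-2/k}\,2^{O(\log^{2/3}n)}$.
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:rulers} for each $j$ gives $h=k\ell$ rulers, with functions $T_1,\dots,T_h$, and every point of $\pi$ is aligned by at least $2\ell-1$ of them. We will read one digit of each coordinate from each ruler. Let $b=\lceil(4n)^{1/h}\rceil$ and $P=K^2b$, and for a coordinate $x$ of a point of $\pi$, on either axis, put
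\[
r_t(x)=\left\lfloor KT_t(x)/b^{h-t}\right\rfloor\qquad(1\le t\le h).
\]
Suppose that $x<x'$ lie on the same axis and agree in $r_1,\dots,r_{t-1}$. Then $\mu((x,x'])\le b^{h-t+1}$. For $t>1$ this follows from the agreement in $r_{t-1}$, and for $t=1$ from $4n\le b^h$. Consequently $0\le r_t(x')-r_t(x)\le P$. Within each class of coordinates on one axis that agree in $r_1,\dots,r_{t-1}$, we can therefore subtract a common multiple of $P$ from $r_t$ to obtain a digit $a_t\in\{0,\dots,2P-1\}$.

Distinct coordinates on an axis differ in $r_h$, because each has mass at least $1/K$ in every ruler. At the first index $t$ where $r_t(x)\ne r_t(x')$, the earlier digits agree and $a_t(x)<a_t(x')$. Thus replacing each coordinate by its word of digits, ordered lexicographically, preserves the pattern $\pi$.

If ruler $t$ aligns $(x,y)$ with difference $D\in\mathcal D$, then $a_t(y)-a_t(x)$ is congruent modulo $P$ to $\lfloor KD/b^{h-t}\rfloor$ or to this number plus one. So $(a_t(x),a_t(y))$ belongs to a set $\Gamma_t$ of at most $2P\cdot4|\mathcal D|$ pairs that does not depend on $\pi$. Let $U$ consist of all pairs of words whose $t$th digits form a pair in $\Gamma_t$ for at least $2\ell-1$ indices $t$. Then $U$ contains a copy of every $\pi$, and
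\[
|U|\le2^h(2P)^{2h-2\ell+1}(4|\mathcal D|)^{2\ell-1}
\le n^{2-2/k+1/h}\,2^{O(\ell^2+\ell\log\log n)}.
\]
Take $\ell=\lceil\log^{1/3}n\rceil$. Breaking ties among the coordinates of $U$ arbitrarily gives a permutation, and does not disturb these copies.
\end{proof}

\subsection{Lower bound}

To see where the exponent comes from, consider an $R$-lift of a graph $(V,E)$ with uniformly random shifts. Naming the two endpoints of a lifted edge, within their fibers, takes $2\log R$ bits. By rotating the fibers we can make the shifts vanish on a spanning forest, which reduces the average to about $(2-|V|/|E|)\log R$. For a $k$-regular graph this is $(2-2/k)\log R$. We will construct graphs on which no way of renaming the vertices does substantially better. We then lift repeatedly, until the size of the starting graph is negligible.

Fix $0<\eps<1/10$. In this subsection constants may depend on $k$ and $\eps$, except that those in $O(\eps)$ are absolute.

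\paragraph{The starting graph.}
Let $L$ be a positive integer and $d=(4k)^4L$. Write $\dist$ for Hamming distance in the cube $\Omega=\{-1,1\}^d$. Call a graph \emph{$L$-acyclic} if all its degrees lie between $1$ and $k$, and there is a map $\varphi$ from its vertices to $\Omega$ such that
\begin{enumerate}\itemsep0pt
\item $\dist(\varphi(u),\varphi(v))=1$ for every edge $uv$, and
\item for every $q\in\Omega$, the vertices $v$ with $\dist(\varphi(v),q)\le L/4$ induce a forest.
\end{enumerate}
The map need not be injective. Every lift of an $L$-acyclic graph is $L$-acyclic, using $\varphi(v,i)=\varphi(v)$, because a forest has no nontrivial closed nonbacktracking walk.

\begin{lemma}\label{lem:start}
There is a constant $C$ such that, for all sufficiently large $L$, there is a banded $L$-acyclic graph $(V,E)$ with $|V|\le2^{CL}$ and $|E|/|V|\ge(1-\eps)k/2$. Its band depends only on $k$ and $\eps$.
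\end{lemma}

\begin{proof}
Let $\eta=\eps/4$, and begin with a band long enough to have edge-to-vertex ratio at least $(1-\eta)k/2$. Its girth is at least four. We modify it in three stages, each of which multiplies the ratio by at least $1-\eta$.

First we increase the girth. Given a banded graph of girth at least $g$, let $M=\lceil g/\eta\rceil$, $Q=Mk^{2g}$, and $R=MQ$. Take an $R$-lift with independent uniform shifts in $\{0,\dots,Q-1\}$. A closed nonbacktracking walk of length less than $2g$ in the original graph is a cycle, since a repeated vertex would split it into two closed walks that each contain a cycle. Hence a cycle of length less than $2g$ in the lift projects to a cycle whose signed sum of shifts is zero modulo $R$. A given cycle has sum zero with probability at most $1/Q$, and each edge lies on at most $k^{2g}$ cycles of length less than $2g$. So for some choice of shifts, at most a $1/M$ fraction of the edges lie on such a cycle of sum zero. Delete all lifts of these edges, and all wrapping edges. The result is banded and has girth at least $2g$, and at most a $2\eta/g$ fraction of the lifted edges has been deleted. Repeat for $g=4,8,16,\dots$ until the girth exceeds $L$. The deleted fractions sum to at most $\eta$, and the number of vertices is $\prod_g2^{O(g)}=2^{O(L)}$.

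Second, give every edge an independent uniform \emph{direction} $c(e)\in[d]$. Call an oriented path of $L$ edges \emph{bad} if at least $L/4$ of its edges repeat the direction of an earlier edge. This has probability at most $2^L(L/d)^{L/4}=(2k)^{-L}$. Each edge begins at most $2k^{L-1}\le k^L$ such paths. Thus, for some choice of directions, deleting the first edge of every bad path removes at most a fraction $2^{-L}\le\eta$ of the edges. Every remaining path of $L$ edges uses more than $L/2$ directions exactly once.

Third, let $M=\lceil1/\eta\rceil$ and take the $M^d$-lift with shifts $s_e=M^{c(e)-1}$. Keep only those lifted edges for which the addition $i+s_e$ causes no carry in base $M$. They form a $1-1/M$ fraction of the edges, and none of them wraps. Let $\varphi(v,i)$ record the parities of the $d$ digits of $i$ as signs. An edge of direction $c$ changes exactly coordinate $c$ of $\varphi$. Any cycle has more than $L$ edges, and by the girth bound any $L$ consecutive edges of it project to a path. Their two ends have images at distance more than $L/2$, so the cycle is not mapped into a ball of radius $L/4$. Finally, delete the isolated vertices.
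\end{proof}

\paragraph{Making influence local.}
Choose $p$ uniformly from $[1-\eps,1]$, and form $S\subseteq[d]$ by including each coordinate independently with probability $p$. This set partitions $\Omega$ into \emph{blocks}: two points are in the same block if they agree outside $S$. Independently, choose $z\in\mathbb R^d$ with independent coordinates of density $e^{-|t|}/2$. Call $\ip zq$ the \emph{$z$-score} of $q\in\Omega$. For $|\lambda|\le1/2$ we have $\Ex e^{\lambda z_j}=1/(1-\lambda^2)\le e^{2\lambda^2}$, so Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr\bigl(|\ip zq|>\tau\bigr)\le2e^{-\tau^2/(8d)}\qquad(0<\tau\le2d).
\end{equation}

The next lemma says that when the items of a block are added in order of score, a bounded monotone function gains little from items that are close to $q$ in score but far from $q$ in the cube.

\begin{lemma}\label{lem:local}
Let $\Xi$ be a finite set of items, each with a position $\varphi(\xi)\in\Omega$, and let $q\in\Omega$. Let $g(S,A)\in[0,h]$ be nondecreasing in both $S\subseteq[d]$ and $A\subseteq\Xi$. Choose $S$ and $z$ as above. List the items in the block of $q$ by decreasing $z$-score, breaking ties by a fixed order, and let $\Delta(\xi)$ be the increase in $g(S,\cdot)$ when $\xi$ is added to the set of its predecessors. Then for every $\tau>0$,
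\[
\Ex\sum_{\xi}\Delta(\xi)\dist(\varphi(\xi),q)\le\frac{2\tau h}{\eps},
\]
where the sum is over the listed items with $|\ip z{\varphi(\xi)-q}|\le2\tau$.
\end{lemma}

\begin{proof}
By symmetry assume that $q=(-1,\dots,-1)$. Let $D_j(S,z)$ be the sum of $\Delta(\xi)$ over those items in the displayed sum whose position differs from $q$ in coordinate $j$. We must bound $\Ex\sum_jD_j$. Let $A_t$ be the set of items in the block of $q$ with $\ip z{\varphi(\xi)-q}\ge t$, and define
\[
\Phi(S,z)=\int_{-2\tau}^{2\tau}g(S,A_t)\,dt.
\]
This function takes values in $[0,4\tau h]$, is nondecreasing in $S$, and is Lipschitz in $z$. Expanding $g(S,A_t)$ as $g(S,\emptyset)+\sum_{\xi\in A_t}\Delta(\xi)$ shows that it is piecewise linear in $z$, with $\partial\Phi/\partial z_j=2D_j$ almost everywhere.

Suppose that $j\in S$. Then $\Phi(S\setminus\{j\},z)$ does not depend on $z_j$, and is at most $\Phi(S,z)$ for every value of $z_j$. Letting that value tend to $-\infty$, we obtain
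\[
\Phi(S,z)-\Phi(S\setminus\{j\},z)\ge2\int_{-\infty}^{z_j}D_j(S,z^{j\leftarrow t})\,dt
\]
for almost all $z$, where $z^{j\leftarrow t}$ is $z$ with coordinate $j$ replaced by $t$. Averaging over $z_j$ gives the integrand the weight $\Pr(z_j>t)$, which is at least the density $e^{-|t|}/2$. Therefore
\[
\Ex_z\bigl[\Phi(S,z)-\Phi(S\setminus\{j\},z)\bigr]\ge2\Ex_zD_j(S,z).
\]
Write $\Ex_p$ for expectation with $p$ fixed. Differentiating the product measure (Russo's formula~\cite{Rus}) gives
\[
\frac{d}{dp}\Ex_p\Phi=\sum_j\Ex_p\bigl[\Phi(S\cup\{j\},z)-\Phi(S\setminus\{j\},z)\bigr]
\ge2\sum_j\Ex_pD_j(S\cup\{j\},z)\ge2\Ex_p\sum_jD_j(S,z),
\]
where the last step uses $D_j(S,z)=0$ for $j\notin S$. Integrating over $p\in[1-\eps,1]$ yields $4\tau h\ge2\eps\,\Ex\sum_jD_j$.
\end{proof}

\paragraph{The entropy of one lift.}
We need one elementary property of forests.

\begin{lemma}\label{lem:forest}
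In a graph without isolated vertices, suppose that the vertices and edges have nonnegative weights with $\Delta_e\ge\Delta_v$ whenever $v$ is an endpoint of $e$. If $A$ induces a forest and $e_0$ is any edge, then
\[
\sum_{v\in A}(\deg v-1)\Delta_v\le\sum_{e\ne e_0}\Delta_e.
\]
\end{lemma}

\begin{proof}
Root each tree of the forest, choosing an endpoint of $e_0$ as the root if the tree contains one. Assign to each $v\in A$ all but one of its incident edges in the whole graph. A nonroot omits the edge to its parent. A root omits $e_0$ if it is incident to $e_0$, and otherwise omits any edge. No edge is assigned twice, and $e_0$ is not assigned.
\end{proof}

In the following lemma, $f_v$ gives names to the vertices in the fiber over $v$. The names may depend on all of the shifts.

\begin{lemma}\label{lem:entropy}
There is a constant $C'$ with the following property. Let $2\le Q\le R\le N$, and let $G=(V,E)$ be $L$-acyclic with $L\ge C'\log(R\log N)$. Let the shifts $s_e\in\Z_R$ be independent and uniform in $\{0,\dots,Q-1\}$. Let a random variable $W$ and random injections $f_v:\Z_R\to[N]$ have any joint distribution with the shifts. Let $i$ be uniform in $\Z_R$ and independent of all these variables, and for $e=uv$ put
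\[
X_e=\bigl(f_u(i),\,f_v(i+s_e)\bigr).
\]
Then
\[
(1+\eps)\sum_{e\in E}H(X_e\mid W)\ge(2-3\eps)|E|\log Q-|V|(\log R+1)-H(W).
\]
\end{lemma}

\begin{proof}
Put $\tau=\eps^2L/(64k)$ and $\delta=2e^{-\tau^2/(8d)}$. Since $d=(4k)^4L$, we can choose $C'$ so that
\begin{equation}\label{eq:delta}
\delta\le\frac{\eps}{8kR\log N}.
\end{equation}
Write $\mathcal H=\sum_{e\in E}H(X_e\mid W)$, and define
\[
Y_v=\bigl(i,f_v(i)\bigr),\qquad Y_e=\bigl(i,f_u(i),\ i+s_e,f_v(i+s_e)\bigr).
\]
Conditioned on $(W,s,f)$, the index $i+s_e$ is uniform. So the two halves of $Y_e$ have the same joint distributions with $(W,s,f)$ as $Y_u$ and $Y_v$ respectively. In particular, $h_v=H(f_v(i)\mid W)$ is at most $H(X_e\mid W)$ for every edge $e$ at $v$. As there are no isolated vertices,
\begin{equation}\label{eq:hv}
\sum_{v\in V}h_v\le2\mathcal H.
\end{equation}

\emph{The order of revelation.}
Choose $S$ and $z$ as in Lemma~\ref{lem:local}, together with an independent copy $z'$ of $z$. These choices are auxiliary: all entropies are computed with them fixed, and $\Ex$ denotes an average over them. The position of a vertex is its image under $\varphi$, and the position of an edge is that of its left endpoint. Let $E'$ consist of the edges whose endpoints lie in the same block, and let $V'$ be the set of their endpoints. From now on, degrees are taken in $(V',E')$.

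Each block $B$ maintains its own list $Z$ of revealed variables, using only the vertices and edges positioned in $B$. Initially $Z$ consists of $W$, the shifts $s_e$ of the edges with $z$-score above $\tau$, and the functions $f_v$ of the vertices with $z'$-score above $\tau$. We extend $Z$ one variable at a time, in two passes.
\begin{enumerate}\itemsep0pt
\item Reveal $s_e$ for the edges with $z$-score in $[-\tau,\tau]$, by decreasing $z$-score.
\item Reveal $f_v$ for the vertices with $z'$-score in $[-\tau,\tau]$, by decreasing $z'$-score.
\end{enumerate}
Ties are broken by a fixed order. We track the potential
\[
F_B(Z)=\sum_{e\in E'\text{ in }B}H(Y_e\mid Z)-\sum_{v\in V'\text{ in }B}(\deg v-1)H(Y_v\mid Z).
\]
Let $F_0$ and $F_1$ be its initial and final values, summed over all blocks. Let $n_+$ and $n_-$ be the numbers of vertices with $z'$-score above $\tau$ and below $-\tau$, respectively.

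\emph{The initial and final values.}
For the initial list $Z$ of the block of $v$, let $\alpha_v=H(f_v(i)\mid Z)$ and $\beta_v=H(i\mid f_v(i),Z)$. Then $\beta_v\le\log R$, and injectivity gives $\alpha_v\ge H(f_v(i)\mid Z,f_v)=\log R$. Also $H(Y_v\mid Z)=\alpha_v+\beta_v$, and $H(Y_e\mid Z)\le H(X_e\mid W)+\beta_u+\beta_v$ for $e=uv\in E'$. Hence
\begin{equation}\label{eq:initial}
F_0\le\mathcal H+\sum_{v\in V'}\beta_v-\sum_{v\in V'}(\deg v-1)\alpha_v
\le\mathcal H+2(|V'|-|E'|)\log R.
\end{equation}
For the final list, $H(Y_e\mid Z)\ge H(i)=\log R$. Moreover $H(Y_v\mid Z)$ equals $\log R$ if $f_v$ has been revealed, and is at most $\log R+\log N$ otherwise. Hence
\begin{equation}\label{eq:final}
F_1\ge(|V'|-|E'|)\log R-kn_-\log N.
\end{equation}

\emph{The decrease of the potential.}
Consider a step that reveals a variable $\xi$ at position $q$. Put $\Delta_v=I(Y_v;\xi\mid Z)$ and $\Delta_e=I(Y_e;\xi\mid Z)$. By the observation on the halves of $Y_e$, we have $\Delta_e\ge\Delta_v$ for both endpoints $v$ of $e$. The potential of the block decreases by
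\[
\sum_e\Delta_e-\sum_v(\deg v-1)\Delta_v.
\]
Call the step \emph{far from $v$} if $\dist(\varphi(v),q)>L/4$. The other vertices induce a forest. By Lemma~\ref{lem:forest}, the decrease is at least $-k\sum\Delta_v$, where this sum is over the vertices from which the step is far. If $\xi=s_{e_0}$ with $e_0\in E'$, the lemma allows us to add $\Delta_{e_0}$ to this bound. Since $Y_{e_0}$ determines $s_{e_0}$, this extra term equals $H(s_{e_0}\mid Z)$.

Let $E''$ be the set of edges of $E'$ with $z$-score in $[-\tau,\tau]$; these are the edges that supply extra terms. Let $Z^*$ consist of $W$, the shifts of all edges outside $E''$, and the $n_+$ initially revealed functions. Order $E''$ block by block, following the first pass within each block. When $s_{e_0}$ is revealed, every variable in $Z$ belongs to $Z^*$ or is the shift of an earlier edge of $E''$. By the chain rule and the independence of the shifts, the extra terms therefore sum to at least
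\[
H\bigl((s_e)_{e\in E''}\mid Z^*\bigr)\ge|E''|\log Q-H(W)-n_+R\log N.
\]
Let $\far(v)$ be the sum of $\Delta_v$ over the steps in the block of $v$ that are far from $v$. We have bounded $F_0-F_1$ from below, and combining this bound with \eqref{eq:initial} and~\eqref{eq:final} gives
\begin{equation}\label{eq:combined}
\mathcal H\ge(|E'|+|E''|)\log Q-|V|\log R-H(W)-(Rn_++kn_-)\log N-k\sum_{v\in V}\far(v).
\end{equation}

\emph{Averaging.}
Fix $v$. For the first pass, fix $z'$ and apply Lemma~\ref{lem:local} with $q=\varphi(v)$, with the edges as items, and with
\[
g(S,A)=I\bigl(Y_v;\ (s_e)_{e\in A},\,Z_S\ \big|\ W\bigr),
\]
where $Z_S$ lists the functions of the vertices in the block of $v$ with $z'$-score above $\tau$. This function is nondecreasing in both arguments, because the block grows with $S$. It is at most $h_v$, because $i$ is independent of $(W,s,f)$. Its increments at the edges revealed in the first pass are exactly the values $\Delta_v$.

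If the $z$-score of $v$ lies in $[-\tau,\tau]$, all those edges occur in the sum in Lemma~\ref{lem:local}. Otherwise, which by~\eqref{eq:tail} has probability at most $\delta$, we bound their total contribution by $h_v$. So the expected contribution of the first pass to $\far(v)$ is at most
\[
\frac{2\tau h_v}{\eps L/4}+\delta h_v\le\frac{\eps h_v}{4k}.
\]
The same bound holds for the second pass. There we fix $z$ and apply the lemma to $z'$, with the vertices as items and their functions in place of the shifts, and $Z_S$ lists the shifts of the edges in the block with $z$-score at least $-\tau$. By~\eqref{eq:hv}, we conclude that $k\,\Ex\sum_v\far(v)\le\eps\mathcal H$.

Finally, an edge belongs to $E'$ exactly when $S$ contains the one coordinate in which the positions of its endpoints differ. Thus $\Ex|E'|\ge(1-\eps)|E|$, and \eqref{eq:tail} gives $\Ex|E''|\ge(1-2\eps)|E|$. By \eqref{eq:tail} and~\eqref{eq:delta}, $\Ex(Rn_++kn_-)\log N\le|V|$. Taking expectations in~\eqref{eq:combined} proves the lemma.
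\end{proof}

\paragraph{Repeated lifts.}
We now apply Lemma~\ref{lem:entropy} at several scales of one permutation. The two linear orders of a superpattern will provide names for the vertices at every scale, and a single entry of the superpattern will almost determine the names at all scales.

\begin{theorem}\label{thm:lower}
A permutation that contains every banded permutation of length at most $n$ has length at least $n^{2-2/k-o(1)}$.
\end{theorem}

\begin{proof}
Let $\sigma$ be such a permutation, of length $N$. We may assume that $N\le n^2$ and that $n$ is large. With the constants of Lemmas~\ref{lem:start} and~\ref{lem:entropy}, set
\[
J=\left\lceil\frac{3CC'}{\eps}\right\rceil,\quad
w=\left\lfloor\frac{\log n}{(1+2\eps)J}\right\rfloor,\quad
Q=2^w,\quad R=\left\lceil\frac J\eps\right\rceil Q,\quad L=\lceil2C'w\rceil.
\]
Here $J$ is a constant, $\log R=w+O(1)$, and $\log N=O(w)$. In particular $L\ge C'\log(R\log N)$.

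\emph{A random pattern.}
Let $G_0$ be the graph of Lemma~\ref{lem:start}; it has at most $2^{\eps Jw}$ vertices. For $t=1,\dots,J$, let $G_{t-1}^+$ be the $w$-lift of $G_{t-1}$ with all shifts zero, which consists of $w$ disjoint copies of $G_{t-1}$. Let $G_t$ be the $R$-lift of $G_{t-1}^+$ with fresh independent shifts, uniform in $\{0,\dots,Q-1\}$. All these graphs are $L$-acyclic, with the same edge-to-vertex ratio.

Call an edge of $G_J$ \emph{live} if none of its projections to $G_1,\dots,G_J$ wraps. For every choice of shifts, the fraction of edges that are not live is at most $JQ/R\le\eps$. The live edges form a banded graph on $V(G_J)$, which we extend to a full banded graph. The number of its edges is at most
\[
2k|V(G_J)|\le2k\,2^{\eps Jw}(wR)^J\le n.
\]
So $\sigma$ contains its permutation. Fix one occurrence for every choice of shifts.

\emph{Names.}
For a left vertex $v$ of $G_t$, consider the entries of $\sigma$ representing edges of the full graph that are incident to vertices of $G_J$ over $v$. Let $I_v\subseteq[N]$ be the smallest interval containing their positions. For a right vertex, use their values instead. These intervals are nonempty, and they grow under projection. For distinct vertices on the same side of the same $G_t$, they are disjoint.

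Let the \emph{name} $\lambda(v)$ be the element of $I_v$ divisible by the largest power of two, say $2^a$. The interval $I_v$ lies strictly between two consecutive multiples of $2^{a+1}$, and $\lambda(v)$ is their midpoint. Thus $\lambda(v)$ is unique, and is determined by $a$ and any one element of $I_v$.

Choose a uniformly random edge of $G_J$. Let $u_tv_t$ be its projection to $G_t$, and put $\Lambda_t=(\lambda(u_t),\lambda(v_t))$. We estimate the entropy of $(\Lambda_1,\dots,\Lambda_J)$, over the choice of both the shifts and the edge, in two ways.

\emph{The upper estimate.}
If the edge is live, the entry of $\sigma$ representing it supplies an element of every $I_{u_t}$ and every $I_{v_t}$. If it is not live, two numbers in $[N]$ supply such elements. The names are then determined by $2J$ exponents. Using one bit to say which case holds, we get
\begin{equation}\label{eq:upperH}
H(\Lambda_1,\dots,\Lambda_J)\le1+(1+\eps)\log N+2J\log(1+\log N).
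\end{equation}

\emph{The lower estimate.}
Fix $t$ and condition on any value of the shifts used before step $t$. This fixes $G_{t-1}^+=(V,E)$. Let $W$ list the names of all vertices of $G_1,\dots,G_{t-1}$. Because we took $w$ copies,
\[
H(W)\le2|V(G_{t-1})|\log N=\frac{2\log N}{w}|V|=O(|E|).
\]
For $v\in V$, let $f_v(i)$ be the name of the vertex $(v,i)$ of $G_t$. This function is injective, by the disjointness of the intervals. The edge $u_tv_t$ is specified by a uniform edge $e\in E$ and a uniform index $i\in\Z_R$, independent of each other and of the remaining shifts. In the notation of Lemma~\ref{lem:entropy}, $\Lambda_t=X_e$. That lemma therefore gives
\[
H(\Lambda_t\mid e,W)\ge\frac1{1+\eps}\left(2-3\eps-\frac2{(1-\eps)k}\right)w-O(1).
\]
The earlier shifts, $e$, and $W$ together determine $\Lambda_1,\dots,\Lambda_{t-1}$. Averaging over the earlier shifts, we see that $H(\Lambda_t\mid\Lambda_1,\dots,\Lambda_{t-1})$ satisfies the same lower bound. By the chain rule,
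\[
H(\Lambda_1,\dots,\Lambda_J)\ge\bigl(2-2/k-O(\eps)\bigr)Jw-O(1).
\]
Since $Jw\ge\log n/(1+2\eps)-J$, comparison with~\eqref{eq:upperH} gives $\log N\ge(2-2/k-O(\eps))\log n$ for all sufficiently large $n$. As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:main}
For every fixed $k\ge2$,
\[
\spl_k(n)=n^{2-2/k+o(1)}.
\]
If a pattern $\beta$ has a monotone subsequence of length $k+1$, and in particular if $|\beta|>k^2$, then superpatterns for the $\beta$-avoiding permutations of length $n$ have length at least $n^{2-2/k-o(1)}$.
\end{corollary}

\begin{proof}
Banded permutations have width at most $k$, so the first statement follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}. For the second, we may assume by reflection that the monotone subsequence is decreasing. Then every permutation of width at most $k$ avoids $\beta$. When $|\beta|>k^2$, the subsequence exists by the Erd\H{o}s--Szekeres theorem.
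\end{proof}

\section{Dominance drawing}

Superpatterns give universal point sets directly. The converse needs an argument, because an order may have many drawings and a universal set need only contain one of them. We show that the orders of banded permutations have essentially one drawing, using Gallai's forcing relation~\cite{Gal}.

\begin{lemma}\label{lem:rigid}
Let $\pi$ be a banded permutation, with its points ordered coordinatewise. Every dominance drawing of this order with distinct $x$-coordinates and distinct $y$-coordinates determines $\pi$ or $\pi^{-1}$.
\end{lemma}

\begin{proof}
Write each incomparable pair as $(p,q)$, with $p$ above and to the left of $q$ in $\pi$. A second drawing either keeps this arrangement or reverses it. Call two such pairs \emph{linked}, written $\sim$, if they share their first element and have comparable second elements, or vice versa. Linked pairs are both kept or both reversed. Otherwise their three points would form a decreasing sequence in the second drawing, although two of them are comparable. We show that all incomparable pairs are connected by links.

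Let \emph{cell} $(a,j)$ consist of the points representing edges over the band edge from $a$ to $a+3j$. Choose a point $r_{a,j}$ in each cell. Suppose that $p$ is in cell $(a,j)$ and $q$ is in cell $(a',j')$, where $j>j'$. Comparing the band endpoints shows that $q$ cannot be above and to the left of $p$. It also shows that the two points are comparable if $a'<a$, and incomparable if $a'-a\in\{1,2\}$. Points with the same $j$ are always comparable. So every incomparable pair has a \emph{type} $(j,j')$ with $j>j'$, and has $a\le a'$.

For such a pair with $a<m$,
\[
(p,q)\sim(p,r_{a+1,j'})\sim(r_{a,j},r_{a+1,j'}).
\]
If $a=m$, then $a'=m$ and $(p,q)\sim(r_{m-1,j},q)$, which reduces to the previous case. For $a+2\le m$,
\[
(r_{a,j},r_{a+1,j'})\sim(r_{a,j},r_{a+2,j'})\sim(r_{a+1,j},r_{a+2,j'}).
\]
Thus all pairs of one type are connected. For $j>j'>j''$ we also have
\[
(r_{1,j},r_{3,j'})\sim(r_{1,j},r_{2,j''})\qquad\text{and}\qquad
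(r_{2,j},r_{3,j''})\sim(r_{1,j'},r_{3,j''}),
\]
and these links connect every type to $(k,1)$. Therefore the second drawing keeps all pairs, and determines $\pi$, or reverses all pairs, and determines $\pi^{-1}$.
\end{proof}

\begin{theorem}\label{thm:dom}
For every fixed $k\ge2$, the smallest universal point set for dominance drawings of $n$-element two-dimensional partial orders of width at most $k$ has size $n^{2-2/k+o(1)}$. A universal set of this size exists within a square grid of side $n^{1+o(1)}$.
\end{theorem}

\begin{proof}
For sufficiently small $\eta>0$, the map $(x,y)\mapsto(x+\eta y,y+\eta x)$ removes all coordinate ties from a finite point set and preserves its dominance order. So each order in the theorem is the order of a permutation of width at most $k$, and the set $U$ from the proof of Theorem~\ref{thm:upper} is universal. Reading its words as integers places it in a grid of side $(2P)^h=n^{1+o(1)}$.

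Conversely, apply the same map to a universal set of $N$ points, obtaining a permutation $\sigma$. By Lemma~\ref{lem:rigid}, $\sigma$ contains $\pi$ or $\pi^{-1}$ for every banded permutation $\pi$ of length at most $n$. Placing a copy of $\sigma^{-1}$ above and to the right of $\sigma$ gives a permutation of length $2N$ that contains every such $\pi$. The lower bound now follows from Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusion}

We have shown that superpatterns and universal point sets for width $k$ both have exponent $2-2/k$. They can be almost linear for width two, but for no larger width. Although a permutation of bounded width can be described with a constant number of bits per point, an entry of a superpattern must carry $(1-2/k-o(1))\log n$ bits beyond the $\log n$ needed to distinguish $n$ points.

Our proofs leave several questions unanswered.
\begin{itemize}
\item How large is the factor $n^{o(1)}$ when $k\ge3$? Is $\spl_k(n)=\Theta(n^{2-2/k})$, as for graphs of maximum degree $k$?
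\item Lemma~\ref{lem:entropy} makes no use of order; we needed order only to combine different scales. Does an unordered graph containing all $n$-vertex banded graphs as subgraphs also need $n^{2-2/k-o(1)}$ edges?
\item What is the exponent for unions of $r$ increasing and $s$ decreasing subsequences?
\item How small can a partial order be if it contains all $n$-element orders of width $k$, with no restriction on dimension?
\end{itemize}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{AC07} N. Alon and M. Capalbo. Sparse universal graphs for bounded-degree graphs. \emph{Random Structures \& Algorithms} 31:123--133, 2007.

\bibitem{AC08} N. Alon and M. Capalbo. Optimal universal graphs with deterministic embedding. \emph{Proc. SODA}, 2008.

\bibitem{ACKRRS} N. Alon, M. Capalbo, Y. Kohayakawa, V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi. Universality and tolerance. \emph{Proc. FOCS}, 2000.

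\bibitem{Arr} R. Arratia. On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern. \emph{Electron. J. Combin.} 6:N1, 1999.

\bibitem{BCDE} M. J. Bannister, Z. Cheng, W. E. Devanny, and D. Eppstein. Superpatterns and universal point sets. \emph{J. Graph Algorithms Appl.} 18(2), 2014.

\bibitem{BDE} M. J. Bannister, W. E. Devanny, and D. Eppstein. Small superpatterns for dominance drawing. arXiv:1310.3770, 2013.

\bibitem{Bow} L. Bowen. A measure-conjugacy invariant for free group actions. \emph{Ann. of Math.} 171, 2010.

\bibitem{CG} B. Chazelle and L. J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica} 1, 1986.

\bibitem{CKS} Z. Chroman, M. Kwan, and M. Singhal. Lower bounds for superpatterns and universal sequences. arXiv:2004.02375, 2020.

\bibitem{CHV} E. Cs\'oka, V. Harangi, and B. Vir\'ag. Entropy and expansion. arXiv:1811.09560, 2018.

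\bibitem{EV} M. Engen and V. Vatter. Containing all permutations. arXiv:1810.08252, 2018.

\bibitem{Gal} T. Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\bibitem{Gor} T. Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916, 2026.

\bibitem{Mil} A. Miller. Asymptotic bounds for permutations containing many different patterns. \emph{J. Combin. Theory Ser. A} 116, 2009.

\bibitem{Rus} L. Russo. On the critical percolation probabilities. \emph{Z. Wahrsch. Verw. Gebiete} 56, 1981.

\bibitem{Tar} R. Tarjan. Sorting using networks of queues and stacks. \emph{J. ACM} 19, 1972.

\end{thebibliography}
\end{document}
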